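\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\JS}{\mathcal{J}}
\newcommand{\JA}{\mathcal{J}^{\mathcal{SA}}}
\newcommand{\E}{\mathcal{E}_2}
\newcommand{\SA}{\mathcal{SA}_2}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\calclayout

\begin{document}

\title{Joint signatures of algebraic curves\\ via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duff and Ruddy proved that the squared distances among four points on an irreducible complex plane curve determine both the curve, up to Euclidean motion, and the size of its symmetry group. We give a short proof of these statements. It rests on the fact that quadruples of points on a curve depend on four parameters, while motions depend on only three. The same argument shows that the equi-affine joint signature classifies curves, which Duff and Ruddy expected but left unproved.
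\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deciding whether two plane curves differ by a rigid motion is an old question in geometry and a basic task in object recognition. For algebraic curves and a general group of affine maps, it takes the following form.

\begin{problem}\label{problem:group}
Let $G$ be an algebraic group of affine transformations of $\CC^2$. Find a test which tells, for irreducible curves $C_0,C_1\subset\CC^2$, whether some element of $G$ carries $C_0$ onto $C_1$.
\end{problem}

One approach is to evaluate a fixed list of invariants along each curve and compare the resulting sets of values, called \emph{signatures}. Signatures built from differential invariants were proposed for smooth curves in~\cite{CO98} and developed for algebraic curves in~\cite{BKH13,KRV20}. Olver~\cite{O01} introduced \emph{joint signatures}, which trade derivatives at one point for invariants of several points, and used them to study local equivalence of smooth curves. His examples include the distances among four points, for the Euclidean group, and areas of triangles among six points, for the equi-affine group.

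Duff and Ruddy~\cite{DR20,DR} brought joint signatures into the algebraic setting. They proved that two irreducible curves of degree greater than one are equivalent under the complex Euclidean group exactly when their four-point signatures agree \cite[Thm 2.33]{DR}. They also showed that the signature map detects the size of the symmetry group \cite[Props 2.35, 2.36]{DR}. (Numbering refers to the arXiv version.) The first of these results is reached through nine auxiliary statements. The argument fixes some of the distances, studies irreducible components and nonsingular points of the resulting slices of the signature, and splits into two cases according to whether the three-point distance map is dominant. We know of no other proof of the algebraic statement.

Our proof uses two short lemmas, and needs no slices, smoothness, or cases. If the signatures agree, then a generic quadruple on $C_0$ is carried into $C_1$ by some motion. A motion which does not carry all of $C_0$ onto $C_1$ can do this for only finitely many quadruples. Since the group has dimension three, all such motions together account for at most three dimensions of the fourfold $C_0^4$. Hence some motion carries $C_0$ onto $C_1$. Taking $C_0=C_1$ in the same count gives the statements about symmetry.

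Both ingredients have precedents. Recovering a configuration from its Gram matrix is classical; see~\cite{Weyl}, and~\cite{BK04} for its use in reconstruction problems. The count is a standard incidence argument. It expresses the principle that $r+1$ generic measurements identify a point of an $r$-dimensional family, which is proved for linear measurements in~\cite{GGU25}; see~\cite{Son02,DG22} for related bounds. What we add is the observation that this principle, applied to the group, gives the theorem of Duff and Ruddy directly. None of the results cited so far is used in our proofs.

Section~\ref{sec:background} fixes notation and lists the textbook facts we need. Sections~\ref{sec:equiv} and~\ref{sec:sym} contain the proofs for the Euclidean group. In Section~\ref{sec:affine} we treat the equi-affine group, confirming the expectation of \cite[Rem 2.37]{DR}. Section~\ref{sec:examples} gives two examples and explains how the results fit with the numerical equality test of~\cite{DR}.

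\section{Joint signatures of curves}\label{sec:sig}

\subsection{Background}\label{sec:background}

As in~\cite{DR}, a \emph{curve} is an irreducible algebraic curve in $\CC^2$ of degree greater than one. Varieties are quasi-projective and may be reducible. The topology is the Zariski topology, and the dimension of an image is that of its closure. A property holds for a \emph{generic} point of an irreducible variety if it holds on a nonempty open subset, so finitely many generic properties may be imposed at once. For instance, a curve $C$ is not contained in a line, so for $n\ge3$ a generic $p=(p_1,\ldots,p_n)\in C^n$ has $p_1,p_2,p_3$ non-collinear.

We use two facts from \cite[Ch.~1]{Shaf}.
\begin{itemize}
\item[(F1)] Two distinct irreducible plane curves have finite intersection.
\item[(F2)] If $f:X\to Y$ is a morphism and $X$ is irreducible, then $f(X)$ contains a nonempty open subset of $\overline{f(X)}$ over which every fiber has dimension $\dim X-\dim\overline{f(X)}$.
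\end{itemize}
Applying (F2) to each irreducible component of a variety $Z$ gives the following.
\begin{itemize}
\item[(F3)] Let $Z\to Y$ be a morphism. If all its fibers are finite, then $\dim Z\le\dim Y$. If $Y$ is irreducible, then the fiber over a generic point of $Y$ is finite when $\dim Z\le\dim Y$, and empty when $\dim Z<\dim Y$.
\end{itemize}

Write $\langle u,w\rangle=u_1w_1+u_2w_2$ for the standard bilinear form on $\CC^2$.

\begin{defn}
The \emph{Euclidean group} $\E(\CC)$ consists of the maps $z\mapsto Mz+b$, where $M\in \mathrm{O}_2(\CC)$ and $b\in\CC^2$. It has dimension $3$.
\end{defn}

A group $G$ of affine maps acts on tuples of points one entry at a time. Curves $C_0,C_1$ are \emph{$G$-equivalent} if $g\cdot C_0=C_1$ for some $g\in G$, and the \emph{symmetry group} of $C$ is $\Sym(C,G)=\{g\in G\mid g\cdot C=C\}$.

\begin{defn}
For $p\in(\CC^2)^n$, put $d_{jk}(p)=\langle p_j-p_k,\,p_j-p_k\rangle$ and $d_n(p)=(d_{jk}(p))_{j<k}$. The \emph{Euclidean joint signature} of a curve $C$ is $\JS_C=d_4(C^4)\subset\CC^6$.
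\end{defn}

The maps $d_n$ are invariant under $\E(\CC)$.

\subsection{Equivalence of curves}\label{sec:equiv}

We begin with the classical fact that distances determine a configuration.

\begin{lem}\label{lem:gram}
Let $n\ge3$ and $p,q\in(\CC^2)^n$. If $p_1,p_2,p_3$ are non-collinear and $d_n(p)=d_n(q)$, then $g\cdot p=q$ for a unique $g\in\E(\CC)$.
\end{lem}

\begin{proof}
Translate each tuple so that $p_1=q_1=0$. Then $2\langle p_j,p_k\rangle=d_{1j}(p)+d_{1k}(p)-d_{jk}(p)$, and likewise for $q$. In particular,
\begin{equation}\label{eq:gram}
\langle p_j,p_k\rangle=\langle q_j,q_k\rangle\qquad\text{for $j=2,3$ and all $k$.}
\end{equation}
Let $M$ be the linear map sending the basis $p_2,p_3$ to $q_2,q_3$. By~\eqref{eq:gram}, $M$ preserves the form, which is nondegenerate, so $q_2,q_3$ is also a basis. For $j=2,3$ and all $k$ we have $\langle q_j,Mp_k\rangle=\langle p_j,p_k\rangle=\langle q_j,q_k\rangle$. Hence $Mp_k=q_k$. Uniqueness holds because an affine map is determined by its values at three non-collinear points.
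\end{proof}

Next we count the transformations that carry a tuple on one curve into another curve by accident.

\begin{lem}\label{lem:count}
Let $G$ be an $r$-dimensional algebraic group of affine transformations of $\CC^2$, and let $C_0,C_1$ be curves. For $p\in C_0^n$, put
\[
A(p)=\{g\in G\mid g\cdot p\in C_1^n\ \text{ and }\ g\cdot C_0\ne C_1\}.
\]
For generic $p\in C_0^n$, the set $A(p)$ is finite if $n=r$ and empty if $n=r+1$.
\end{lem}

\begin{proof}
The set $G'=\{g\in G\mid g\cdot C_0\neq C_1\}$ is open in $G$, being the union over $z\in C_0$ of the open sets $\{g\mid g\cdot z\notin C_1\}$. Consider the variety
\[
Z=\{(g,p)\in G'\times C_0^n\mid g\cdot p\in C_1^n\}.
\]
Its fiber over $g\in G'$ is $(C_0\cap g^{-1}\cdot C_1)^n$, which is finite by (F1). Thus $\dim Z\le r$ by (F3). Its fiber over $p\in C_0^n$ is $A(p)$, and $C_0^n$ is irreducible of dimension $n$, so (F3) gives the claim.
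\end{proof}

The classification theorem of Duff and Ruddy is the equivalence of (1) and (2) below.

\begin{thm}\label{thm:main}
For curves $C_0,C_1$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $C_0$ and $C_1$ are $\E(\CC)$-equivalent.
\item[(2)] $\JS_{C_0}=\JS_{C_1}$.
\item[(3)] $\overline{\JS_{C_0}}=\overline{\JS_{C_1}}$.
\end{itemize}
\end{thm}

\begin{proof}
Invariance of $d_4$ shows that (1) implies (2), and (2) implies (3). Assume (3). By (F2), $\JS_{C_1}$ contains a nonempty open subset of $\overline{\JS_{C_0}}$, and the preimage of this subset in $C_0^4$ is nonempty and open. So a generic $p\in C_0^4$ satisfies $d_4(p)=d_4(q)$ for some $q\in C_1^4$. Lemma~\ref{lem:gram} gives $g\in\E(\CC)$ with $g\cdot p=q$. By Lemma~\ref{lem:count} with $r=3$, the set $A(p)$ is empty. Therefore $g\cdot C_0=C_1$.
\end{proof}

\subsection{Symmetry groups}\label{sec:sym}

The same two lemmas describe the fibers of the signature map. The next statement is \cite[Prop 2.35]{DR}, and negating its conditions gives \cite[Prop 2.36]{DR}.

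\begin{prop}\label{prop:sym}
For a curve $C$ with symmetry group $S=\Sym(C,\E(\CC))$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $d_3(C^3)$ is dense in $\CC^3$.
\item[(2)] $S$ is finite.
\item[(3)] The map $d_4:C^4\to\JS_C$ is generically finite.
\item[(4)] $\dim\JS_C=4$.
\end{itemize}
When they hold, $d_4$ is generically $|S|$-to-one on $C^4$.
\end{prop}

\begin{proof}
Take $G=\E(\CC)$ and $C_0=C_1=C$ in Lemma~\ref{lem:count}. Let $n\in\{3,4\}$ and let $p\in C^n$ be generic. By Lemma~\ref{lem:gram}, the map $g\mapsto g\cdot p$ is a bijection
\[
S\sqcup A(p)\;\longrightarrow\;\{q\in C^n\mid d_n(q)=d_n(p)\}.
\]
Since $A(p)$ is finite, the fiber on the right is finite if and only if $S$ is. By (F2), it is also finite if and only if $\dim d_n(C^n)=n$. Taking $n=3$ shows that (1) and (2) are equivalent, and taking $n=4$ shows that (2), (3) and (4) are equivalent. For $n=4$ the set $A(p)$ is empty, so the fiber has exactly $|S|$ points. By (F2), the images of these generic $p$ include a nonempty open subset of $\overline{\JS_C}$, which gives the last claim.
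\end{proof}

\subsection{The equi-affine joint signature}\label{sec:affine}

The \emph{equi-affine group} $\SA(\CC)$ consists of the maps $z\mapsto Mz+b$ with $M\in\mathrm{SL}_2(\CC)$ and $b\in\CC^2$. It has dimension $5$. For $p\in(\CC^2)^n$, let
\[
v_n(p)=\big(\det(p_j-p_1,\,p_k-p_1)\big)_{j\in\{2,3\},\ j<k\le n}\in\CC^{2n-5}.
\]
This map is invariant under $\SA(\CC)$. Following~\cite{O01,DR}, the \emph{equi-affine joint signature} of a curve $C$ is $\JA_C=v_6(C^6)\subset\CC^7$.

\begin{thm}\label{thm:affine}
Curves $C_0,C_1$ are $\SA(\CC)$-equivalent if and only if $\JA_{C_0}=\JA_{C_1}$, and if and only if $\overline{\JA_{C_0}}=\overline{\JA_{C_1}}$. Moreover, the group $S=\Sym(C,\SA(\CC))$ of a curve $C$ is finite if and only if $\dim\JA_C=6$, and in that case $v_6$ is generically $|S|$-to-one on $C^6$.
\end{thm}

\begin{proof}
The determinant is a nondegenerate bilinear form on $\CC^2$, and the linear maps preserving it form $\mathrm{SL}_2(\CC)$. When $p_1=q_1=0$, the equation $v_n(p)=v_n(q)$ is exactly~\eqref{eq:gram} for this form. The proof of Lemma~\ref{lem:gram} did not use symmetry of the form after~\eqref{eq:gram}, so that lemma holds with $v_n$ and $\SA(\CC)$ in place of $d_n$ and $\E(\CC)$. Now repeat the proof of Theorem~\ref{thm:main}, and the four-point part of the proof of Proposition~\ref{prop:sym}, using six points and Lemma~\ref{lem:count} with $r=5$.
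\end{proof}

\section{Examples and discussion}\label{sec:examples}

The first example shows that four points cannot be lowered to three in condition (3) of Theorem~\ref{thm:main}.

\begin{example}
For $a\neq0$, let $P_a$ be the parabola $y=ax^2$. A motion taking $P_a$ to $P_b$ preserves their common point at infinity, so its orthogonal part preserves the vertical direction and is therefore diagonal. The motion thus has the form $(x,y)\mapsto(\varepsilon x+s,\delta y+t)$ with $\varepsilon,\delta\in\{\pm1\}$. The identity $\delta ax^2+t=b(\varepsilon x+s)^2$ forces $s=t=0$ and $b=\delta a$. Hence $P_1$ and $P_2$ are inequivalent, and each has exactly two symmetries. By Proposition~\ref{prop:sym}, $d_3$ has dense image for both curves, and $d_4$ is generically two-to-one for both. By Theorem~\ref{thm:main}, the fourfolds $\overline{\JS_{P_1}}$ and $\overline{\JS_{P_2}}$ are distinct.
\end{example}

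\begin{example}
The circle $x^2+y^2=1$ has infinitely many symmetries, so Proposition~\ref{prop:sym} predicts a relation among the squared sides of an inscribed triangle. Heron's formula and the formula for the circumradius supply it:
\[
d_{12}d_{13}d_{23}=2(d_{12}d_{13}+d_{12}d_{23}+d_{13}d_{23})-d_{12}^2-d_{13}^2-d_{23}^2 .
\]
\end{example}

Duff and Ruddy compare signatures with a probability-one homotopy test, which decides whether the images of two rational maps have the same closure. Its correctness \cite[Thm 3.6]{DR} is a separate result, which we neither use nor reprove. Since the test sees only closures, condition (3) of Theorem~\ref{thm:main} is the form of the classification that it requires. Theorem~\ref{thm:affine} gives the same justification for applying the test to equi-affine joint signatures, as is done in the experiments of \cite[Sec 4]{DR}.

\end{document}
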